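# A short proof of weak–strong uniqueness for a non-isothermal Navier–Stokes–Cahn–Hilliard system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Lasarzik's weak–strong uniqueness theorem for measure-valued solutions of a thermodynamically consistent Navier–Stokes–Cahn–Hilliard model. One completed square handles viscosity, phase diffusion and heat conduction together. The proof needs no relation between the exponents of heat capacity and conductivity, and no lower bound on the temperature of the weak solution.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a smooth bounded domain. The model of Eleuteri, Rocca and Schimperna [ERS] is

$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p=\operatorname{div}\big(\nu(\theta)Du-\varepsilon\nabla\varphi\otimes\nabla\varphi\big),\qquad \operatorname{div}u=0,\\
&\partial_t\varphi+u\cdot\nabla\varphi=\Delta\mu,\qquad \mu=-\varepsilon\Delta\varphi+F'(\varphi)-\theta,\\
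&\theta^\delta(\partial_t\theta+u\cdot\nabla\theta)+\theta\Delta\mu-\operatorname{div}(\kappa(\theta)\nabla\theta)=\nu(\theta)|Du|^2+|\nabla\mu|^2,
\end{aligned}\tag{1}
$$

with $u=0$ and $\partial_n\varphi=\partial_n\mu=\partial_n\theta=0$ on $\partial\Omega$. Here $Du$ is the symmetric gradient, $\kappa(\theta)=\kappa_0+\kappa_1\theta^\beta$, and a factor $1/\varepsilon$ has been absorbed into $F$.

**Known results.** Lasarzik [L, Theorem 2.4] showed that a measure-valued solution equals the strong solution with the same data if $4\delta\le\beta\le2-2\delta$. His theorem also covers $\delta>0$, $\beta\le4\delta$ if $\theta$ is bounded away from zero. By [L, Remark 2.2], the method needs this lower bound whenever $\kappa_0>0$ and $\delta>0$. I know of no other proof. Related results concern an Allen–Cahn model [LRS], one-phase fluids with bounded conductivity and temperature bounded below [GP], and a phase-field system in a bounded range of states [BF].

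**What is new.** We prove the theorem for all $\delta\in[0,1)$ and $\beta\in[0,2]$, without a lower bound on $\theta$. The proof is simpler in three ways.

1. In [L], heat conduction requires separate computations for $\kappa_0$ and $\kappa_1\theta^\beta$. We integrate by parts once, against $\min\{\theta,M\}$. All three dissipative mechanisms then obey the same one-line identity (12).
2. Four lemmas on the thermal relative energy [L, Lemmas 2.8–2.11] are replaced by a pointwise comparison of growth rates.
3. The nonconvexity of $F$ is handled by finitely many Fourier modes, in place of a $(W^{1,\infty})^*$ norm and its interpolation inequality.

Section 3 is the whole proof when $\beta\le1+\delta$ or $\kappa_1=0$. Section 4 treats faster growth. In that case the absorption argument of [L] needs more time integrability of $\nabla\tilde\theta$ than the stated class provides, and ours does not.

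The relative energy method goes back to Dafermos [D]. Its use with an entropy inequality and a splitting of the temperature range follows Feireisl and Novotný [FN]. The basic functional and the weighted squares for $Du$ and $\nabla\mu$ are those of [L], and Lemma 1(iv) appears in [LRS]. No result of these papers is assumed.

## 2. Setting and statement

We write $L^pB=L^p(0,T;B(\Omega))$, $\int=\int_\Omega dx$ and $\iint=\int_0^t\!\int_\Omega dx\,ds$. We use the following consequences of [L, Hypothesis 2.1]:

- $F\in C^{2,1}_{\rm loc}(\mathbb R)$ is bounded below, $F''\ge-\lambda$ with $\lambda>0$, and $|F'|\le C(1+|F|)$.
- $\delta\in[0,1)$, $\beta\in[0,2]$, $\kappa_0,\kappa_1\ge0$ and $\kappa>0$. Moreover $\kappa_0>0$ unless $\beta=2\delta$.
- $\nu$ lies between two positive constants.

Set
$$
Q(\theta)=\frac{\theta^{1+\delta}}{1+\delta},\qquad
\sigma(\theta)=\begin{cases}\ln\theta,&\delta=0,\\ \theta^\delta/\delta,&\delta>0,\end{cases}\qquad
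K(\theta)=\int_1^\theta\frac{\kappa(y)}y\,dy .
$$
We usually omit the argument $\theta$. The energy is
$$E=\int\Big(\tfrac12|u|^2+\tfrac\varepsilon2|\nabla\varphi|^2+F(\varphi)+Q\Big),$$
and the entropy production is
$$
g=\frac{AX\cdot X}{\theta},\qquad X=(Du,\nabla\mu,\nabla\theta),\qquad A=\operatorname{diag}(\nu,1,K').
$$

**Measure-valued solutions.** We need only the following parts of [L, Definition 2.2]. First, $\theta>0$ a.e. and
$$
u\in L^\infty L^2\cap L^2V,\quad \varphi\in L^\infty H^1,\quad \mu\in L^2W^{1,1},\quad Q,\sigma\in L^\infty L^1,\quad K\in L^2H^1,\quad g\in L^1L^1 .
$$
Here $V$ is the solenoidal subspace of $H^1_0$, and $\nabla\theta$ means $\nabla K/K'$. The defect $m(t)$ is a positive semidefinite matrix-valued measure on $\overline\Omega$, essentially bounded in $t$.

Let $\mathcal T=W^{1,1}(0,T;L^\infty)\cap L^2W^{1,\infty}$. For a.e. $t$, with the initial data inserted at time $0$,
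$$
\int u\cdot\xi\,\Big|_0^t=\iint\big[u\cdot\partial_t\xi+(u\otimes u+\varepsilon\nabla\varphi\otimes\nabla\varphi-\nu Du):D\xi\big]+\int_0^t\langle m,D\xi\rangle \tag{2}
$$
for smooth solenoidal $\xi$ with compact support in $\Omega$, and
$$
\int\varphi\zeta\,\Big|_0^t=\iint\big[\varphi(\partial_t\zeta+u\cdot\nabla\zeta)-\nabla\mu\cdot\nabla\zeta\big],\qquad \zeta\in\mathcal T, \tag{3}
$$
$$
\varepsilon\int\nabla\varphi\cdot\nabla\zeta=\int(\mu+\theta-F'(\varphi))\zeta,\qquad\zeta\in H^1\cap L^\infty, \tag{4}
$$
$$
\int\sigma\zeta\,\Big|_0^t\ge\iint\big[\sigma(\partial_t\zeta+u\cdot\nabla\zeta)+J\cdot\nabla\zeta+g\zeta\big],\qquad 0\le\zeta\in\mathcal T, \tag{5}
$$
$$
E(t)+\tfrac12\operatorname{tr}m(t)(\overline\Omega)\le E(0), \tag{6}
$$
where $J=\nabla\mu-\nabla K$.

The phase equation of [L] takes the form (3) after mollifying $\zeta$ in time. Subtracting it from the inequality for the entropy $\sigma+\varphi$ gives (5). Inequality (6) is the energy inequality as used in [L, §4.1]; its display in the definition contains misprints. It implies $F(\varphi),F'(\varphi)\in L^\infty L^1$.

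**Strong solutions.** A tilde marks quantities belonging to a solution of (1) in the class $\mathbb Y$ of [L]. Thus, for some $p>d$,
$$
\begin{gathered}
\tilde u\in L^1C^1(\overline\Omega)\cap C^1([0,T];V),\qquad
\tilde\varphi\in W^{1,1}(0,T;L^\infty)\cap L^1W^{3,p}\cap L^\infty H^1,\\
\tilde\theta\in L^1W^{2,\infty}\cap L^2W^{1,\infty},\qquad 0<\theta_-\le\tilde\theta\le\theta_+ .
\end{gathered}
$$

Two conditions are implicit in [L]. We state them explicitly and make no claim without them.

- **$D\tilde u,\nabla\tilde\mu\in L^2L^\infty$.** The squares of these sup norms are summands of the Gronwall weight $\mathcal K$ of [L]. Its Proposition 4.1, from which the theorem is deduced, is meaningful only if they are integrable.
- **$\nu$ is locally Lipschitz on $(0,\infty)$.** This is used in [L, §4.3] to bound $(\nu(\theta)-\nu(\tilde\theta))^2$ by the relative energy.

**Theorem.** *In this setting, a measure-valued solution and a strong solution with the same initial data satisfy $(u,\theta,\varphi,\mu)=(\tilde u,\tilde\theta,\tilde\varphi,\tilde\mu)$ a.e. in $\Omega\times(0,T)$, and $m=0$.*

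## 3. Proof

Constants $c,C>0$ may depend on both solutions, but not on $(x,t)$.

### Step 0. The strong solution

Put $\dot f=\partial_tf+\tilde u\cdot\nabla f$ and
$$\tilde\omega=\tilde\mu+\tilde\theta=-\varepsilon\Delta\tilde\varphi+F'(\tilde\varphi).$$
Integrating $\partial_i\tilde u_i$ from the boundary gives $\|\tilde u\|_\infty\le C\|D\tilde u\|_\infty$. Also $\|\nabla\tilde\varphi\|_\infty^2\le C\|\tilde\varphi\|_\infty\|\tilde\varphi\|_{W^{2,\infty}}$. Hence $\tilde u,\nabla\tilde\varphi\in L^2L^\infty$.

From (1) we now read off that $\tilde\theta,F'(\tilde\varphi)\in\mathcal T$, that $\Delta\tilde\varphi\in L^2W^{1,\infty}$, and that
$$
k:=1+\|\nabla\tilde u\|_\infty+\|\tilde X\|_\infty^2+\|\Delta\tilde\mu\|_\infty+\|\Delta\tilde K\|_\infty+\|\dot{\tilde\theta}\|_\infty\in L^1(0,T).
$$
Since $\partial_t\tilde\varphi\in L^2(H^1)^*$, the standard Lions–Magenes chain rule applies to $\|\nabla\tilde\varphi\|_2^2$, and $\tilde\varphi\in C([0,T];H^1)$. Testing the evolution equations with $\tilde u$, $\tilde\omega$ and $1$ shows that $\tilde E$ is constant.

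### Step 1. The relative energy

Write $f(a|b)=f(a)-f(b)-f'(b)(a-b)$, and set
$$
v=u-\tilde u,\qquad\psi=\varphi-\tilde\varphi,\qquad\rho=\sigma-\tilde\sigma,
$$
$$
\Phi=F(\varphi|\tilde\varphi)+\lambda\psi^2,\qquad
\Lambda=Q-\tilde Q-\tilde\theta\rho=\int_{\tilde\theta}^\theta(y-\tilde\theta)y^{\delta-1}dy,
$$
$$
e=\tfrac12|v|^2+\tfrac\varepsilon2|\nabla\psi|^2+\Phi+\Lambda,\qquad
H=\int e+\tfrac12\operatorname{tr}m(\overline\Omega)\in L^\infty(0,T).
$$
Fix $M\ge2\theta_++1$. Call a point *cold* if $\theta<M$ and *hot* otherwise.

**Lemma 1.**

(i) $(\theta-\tilde\theta)^2\le C\Lambda$ at cold points, and $1\le\theta\le\theta^{1+\delta}\le C\Lambda$ at hot points.

(ii) $|\sigma(\theta|\tilde\theta)|\le C\Lambda$. If $\delta>0$, also $\rho^2\le C\Lambda$.

(iii) $\theta\,(a(\theta)-a(\tilde\theta))^2/a(\theta)\le C\Lambda$ at cold points, for $a=\nu$ and $a=K'$.

(iv) $\psi^2+|F'(\varphi|\tilde\varphi)|\le C\Phi$.

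*Proof.* The integral formula gives the first bound in (i). Outside $I=[\theta_-/2,M)$ we have both $\Lambda\ge c$ and $\Lambda\ge c(\theta^{1+\delta}+|\sigma|)-C$. Hence $1+\theta^{1+\delta}+|\sigma|\le C\Lambda$ there, which completes (i).

The quantities in (ii) and (iii) are $O((\theta-\tilde\theta)^2)$ on $I$. Outside $I$, those in (ii) are $O(1+\theta^{1+\delta}+|\sigma|)$, since $2\delta\le1+\delta$. Those in (iii) are bounded for small $\theta$, because $\theta K'=\kappa$ and $\theta/K'=\theta^2/\kappa$ are.

For (iv), $F''\ge-\lambda$ gives $\Phi\ge\lambda\psi^2/2$. If $|\psi|\le1$, then $|F'(\varphi|\tilde\varphi)|\le C\psi^2$. If $|\psi|>1$, then
$$|F'(\varphi|\tilde\varphi)|\le C(|\psi|+|F(\varphi)|)\le C(\psi^2+\Phi).\qquad\square$$

Expanding $H$ and using (6) together with $\tilde E(t)=E(0)$ gives
$$
H(t)\le\lambda\|\psi(t)\|_2^2-\int(\tilde u\cdot v+\tilde\omega\psi+\tilde\theta\rho)(t). \tag{7}
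$$

### Step 2. The three linear terms

We subtract the strong equations from (2), (3), (5) and test with $\tilde u$, $\tilde\omega$, $\tilde\theta$. Let $\mathcal O$ denote any quantity of modulus at most $C\int_0^tkH$. Two coupling terms will cancel:
$$
I_1=\tilde\omega\,v\cdot\nabla\tilde\varphi+2\varepsilon D\tilde u:\nabla\tilde\varphi\otimes\nabla\psi,\qquad
I_2=(\theta-\tilde\theta)\Delta\tilde\mu-\nabla(\mu-\tilde\mu)\cdot\nabla\tilde\theta .
$$

**Momentum.** To use $\tilde u$ in (2), extend it by zero, move its support into $\Omega$ by the Piola transform along a smooth inward flow, and mollify. The resulting solenoidal fields converge to $\tilde u$ in $C^1([0,T];V)$, with gradients bounded by $Ck(t)$. So the term containing $m$ is $\mathcal O$, and the other terms converge.

The terms with $v\otimes v$ and $\nabla\psi\otimes\nabla\psi$ are also $\mathcal O$, and $\int v\cdot\nabla|\tilde u|^2=0$. This leaves
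$$
\int\tilde u\cdot v=\iint\big[v\cdot\dot{\tilde u}+(2\varepsilon\nabla\tilde\varphi\otimes\nabla\psi-\nu Du+\tilde\nu D\tilde u):D\tilde u\big]+\mathcal O .
$$
By (1), $\int v\cdot\dot{\tilde u}=\int(\tilde\omega\,v\cdot\nabla\tilde\varphi-\tilde\nu D\tilde u:Dv)$. Therefore
$$
\int\tilde u\cdot v=\iint\big[I_1-(\nu+\tilde\nu)Du:D\tilde u+2\tilde\nu|D\tilde u|^2\big]+\mathcal O. \tag{8a}
$$

**Phase.** By (3), for $\zeta\in\mathcal T$,
$$
\int\psi\zeta=\iint(\psi\,\partial_t\zeta+j\cdot\nabla\zeta),\qquad j=\psi\tilde u+\varphi v-\nabla(\mu-\tilde\mu)\in L^2L^1. \tag{9}
$$
Take $\zeta=-\varepsilon\Delta\tilde\varphi^h+F'(\tilde\varphi)$, where $f^h(t)=h^{-1}\int_t^{t+h}f$. We have $\partial_t\tilde\varphi^h=\Delta\tilde\mu^h-(\tilde u\cdot\nabla\tilde\varphi)^h$ and $\tilde u\cdot\nabla\tilde\varphi\in L^1(H^1\cap L^\infty)$. Thus $\Delta\tilde\mu^h$ is admissible in (4), and
$$
\begin{aligned}
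\int\psi\,\partial_t\zeta=\int\big[&-\nabla(\mu-\tilde\mu)\cdot\nabla\tilde\mu^h+(\theta-\tilde\theta-F'(\varphi)+F'(\tilde\varphi))\Delta\tilde\mu^h\\
&-\varepsilon\nabla\psi\cdot\nabla(\tilde u\cdot\nabla\tilde\varphi)^h+\psi F''(\tilde\varphi)\partial_t\tilde\varphi\big].
\end{aligned}
$$
The first three products pair $L^2L^1$ with $L^2L^\infty$, $L^\infty L^1$ with $L^1L^\infty$, and $L^\infty L^2$ with $L^1L^2$. So we may let $h\to0$ in (9), using $\tilde\varphi\in C([0,T];H^1)$ on the left. The flux term becomes
$$
\begin{aligned}
\int j\cdot\nabla\tilde\omega=\int\big[&\varepsilon\Delta\tilde\varphi\,\tilde u\cdot\nabla\psi+\psi F''(\tilde\varphi)\,\tilde u\cdot\nabla\tilde\varphi+\psi v\cdot\nabla\tilde\omega\\
&-\tilde\omega\,v\cdot\nabla\tilde\varphi-\nabla(\mu-\tilde\mu)\cdot\nabla(\tilde\mu+\tilde\theta)\big].
\end{aligned}
$$
In these two displays the terms containing $F$ add up to $-F'(\varphi|\tilde\varphi)\Delta\tilde\mu$. This and $\psi v\cdot\nabla\tilde\omega$ contribute $\mathcal O$, by Lemma 1(iv). The terms containing $\varepsilon$ combine through
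$$
\int\big[\Delta\tilde\varphi\,\tilde u\cdot\nabla\psi-\nabla\psi\cdot\nabla(\tilde u\cdot\nabla\tilde\varphi)\big]=-2\int D\tilde u:\nabla\tilde\varphi\otimes\nabla\psi .
$$
For smooth $\psi$ this follows by integrating by parts and using $\int\tilde u\cdot\nabla(\nabla\tilde\varphi\cdot\nabla\psi)=0$. It extends to $\psi\in H^1$ by density. Hence
$$
\int\tilde\omega\psi=\iint\big[-I_1+I_2-2\nabla\mu\cdot\nabla\tilde\mu+2|\nabla\tilde\mu|^2\big]+\mathcal O. \tag{8b}
$$

**Entropy.** The strong heat equation reads $\dot{\tilde\sigma}=\tilde g-\Delta\tilde\mu+\Delta\tilde K$. Since $\int\tilde\sigma\,v\cdot\nabla\tilde\theta=0$, inequality (5) gives
$$
\int\tilde\theta\rho\ge\iint\big[\rho\dot{\tilde\theta}+\rho\,v\cdot\nabla\tilde\theta+(J-\tilde J)\cdot\nabla\tilde\theta+\tilde\theta(g-\tilde g)\big].
$$
Here
$$\rho\dot{\tilde\theta}=\sigma(\theta|\tilde\theta)\dot{\tilde\theta}+(\theta-\tilde\theta)(\tilde g-\Delta\tilde\mu+\Delta\tilde K),$$
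and the first summand contributes $\mathcal O$ by Lemma 1(ii).

In $(\theta-\tilde\theta)\Delta\tilde K$ we replace $\theta$ by $\min\{\theta,M\}$, which costs only $\mathcal O$ by Lemma 1(i). This truncation lies in $L^2H^1$, since $|\nabla\theta|^2\le\theta^2g/\kappa\le Cg$ at cold points. Integrating by parts,
$$
\begin{aligned}
\int\tilde\theta\rho\ge\iint\big[&-I_2+\rho\,v\cdot\nabla\tilde\theta+\tilde\theta g+(\theta-2\tilde\theta)\tilde g\\
&-\nabla K\cdot\nabla\tilde\theta-1_{\rm cold}\nabla\tilde K\cdot\nabla\theta+2\nabla\tilde K\cdot\nabla\tilde\theta\big]+\mathcal O .
\end{aligned}\tag{8c}
$$

Insert (8a)–(8c) into (7) and use $\tilde\theta\tilde g=\tilde A\tilde X\cdot\tilde X$. We obtain
$$
H(t)+\iint\Pi\le\lambda\|\psi(t)\|_2^2-\iint\rho\,v\cdot\nabla\tilde\theta+C\int_0^tkH, \tag{10}
$$
where
$$
\Pi=\tilde\theta g+\theta\tilde g-(A+\tilde A)X\cdot\tilde X+1_{\rm hot}\nabla\tilde K\cdot\nabla\theta .
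$$

### Step 3. One square

Set
$$
r=\theta/\tilde\theta,\qquad Y=(Y_1,Y_2,Y_3)=X-1_{\rm cold}\,r\tilde X,\qquad w=\frac{AY\cdot Y}{r},\qquad W=\int w .
$$
Then $W\in L^1(0,T)$, because $w\le C(g+k)$. We claim that, if $\kappa_1=0$ or $\beta\le1+\delta$,
$$
\Pi\ge cw-Cke. \tag{11}
$$

At cold points, Young's inequality and Lemma 1(iii) give
$$
\Pi=\Big(\frac{AX}r-\tilde A\tilde X\Big)\cdot(X-r\tilde X)=w+(A-\tilde A)\tilde X\cdot Y\ge\frac w2-Ck\Lambda . \tag{12}
$$
At hot points $w=\tilde\theta g$. Since $|Du|^2+|\nabla\mu|^2\le C\theta g$ and $|\nabla K|^2\le\kappa g$,
$$
\Pi\ge\tilde\theta g-C\sqrt{k\theta g}-\nabla K\cdot\nabla\tilde\theta,\qquad|\nabla K\cdot\nabla\tilde\theta|\le\sqrt{k\kappa g}. \tag{13}
$$
Both (12) and (13) hold for all $\beta$. If $\kappa_1=0$ or $\beta\le1+\delta$, then $\theta+\kappa\le C\Lambda$ at hot points, and Young's inequality proves (11).

In the remaining case, Section 4 proves (10) and (11) with $\Pi$ modified at hot points. The last step uses only these two inequalities.

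### Step 4. Conclusion

We bound the first two terms on the right of (10).

Let $P$ be the $L^2$-orthogonal projection onto the Neumann eigenfunctions of $-\Delta$ with eigenvalue at most $4\lambda/\varepsilon$. Then
$$
\lambda\|\psi\|_2^2\le\tfrac\varepsilon4\|\nabla\psi\|_2^2+\lambda\|P\psi\|_2^2\le\tfrac12H+\lambda\|P\psi\|_2^2 .
$$
Testing (9) with these finitely many smooth functions gives
$$
\|P\psi(t)\|_2^2=2\iint j\cdot\nabla P\psi\le C\int_0^t\|j\|_1H^{1/2}.
$$
Now $\nabla(\mu-\tilde\mu)=Y_2+(1_{\rm cold}r-1)\nabla\tilde\mu$. We have $|Y_2|^2\le rw$ with $r\in L^\infty L^1$, and $(1_{\rm cold}r-1)^2\le C\Lambda$ by Lemma 1(i). As $\tilde u,\varphi\in L^\infty L^2$, the Cauchy–Schwarz inequality yields
$$\|j\|_1^2\le C(W+kH).$$

If $\delta>0$, then $\iint\rho\,v\cdot\nabla\tilde\theta=\mathcal O$ by Lemma 1(ii). If $\delta=0$, then $\kappa\ge c$, so $\rho=\ln r\in L^2H^1$ and
$$
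|\nabla\rho|^2=\big|Y_3/\theta-1_{\rm hot}\nabla\ln\tilde\theta\big|^2\le C(w+k\Lambda).
$$
In that case
$$\Big|\int\rho\,v\cdot\nabla\tilde\theta\Big|=\Big|\int\tilde\theta\,v\cdot\nabla\rho\Big|\le CH^{1/2}(W+kH)^{1/2}.$$

With these bounds, (10) and (11) give, for a.e. $t$,
$$
\tfrac12H(t)+c\int_0^tW\le C\int_0^t\big(kH+H^{1/2}W^{1/2}\big).
$$
Young's inequality and Gronwall's lemma imply $H=0$. By Lemma 1, $v=0$, $\psi=0$, $\theta=\tilde\theta$ and $m=0$. Finally, (4) gives $\mu=\tilde\mu$. $\square$

## 4. The case $\kappa_1>0$, $\beta>1+\delta$

Only the term $\nabla K\cdot\nabla\tilde\theta$ in (13) is still uncontrolled. We remove it at high temperatures by truncating the entropy. Cutting off the linear part of a relative entropy is an idea of Fischer [F]; see also Hopf [H].

Here $\beta\ne2\delta$, so $\kappa_0>0$ and $K'\ge c(1+\sigma')$. Thus $\theta$ and $\sigma$ are Lipschitz functions of $K$, and both lie in $L^2H^1$.

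**Lemma 2.** *Let $b\in C^2(\mathbb R)$ have bounded $b''$, with $0\le b'\le1$ and $b'=0$ on some half-line $[N,\infty)$. For $0\le\zeta\in\mathcal T$ and $f=b'(\sigma)\zeta$, and for a.e. $t$,*
$$
\int b(\sigma)\zeta\,\Big|_0^t\ge\iint\big[b(\sigma)(\partial_t\zeta+u\cdot\nabla\zeta)+J\cdot\nabla f+gf\big].
$$

*Proof.* Let $S=(1-h\Delta)^{-1}$ be the Neumann resolvent. It is symmetric and order preserving, is a contraction on $H^1$ and on every $L^q$, and tends strongly to the identity on $L^1$ and $H^1$. It maps $L^q$ to $W^{1,\infty}$ for $q>d$.

Put $g_0=g-u\cdot\nabla\sigma\in L^1L^1$, and define $G\in L^1L^1$ by $\int G\eta=\int(J\cdot\nabla S\eta+g_0S\eta)$. For $t<0$, extend $\sigma$ by its initial value and $G$ by zero. Testing (5) with $S\eta$, $\eta\ge0$, shows that $\partial_tS\sigma\ge G$ in distributions. Mollify over past times, apply the chain rule, and remove the mollification. This gives
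$$
\int b(S\sigma)\zeta\,\Big|_0^t\ge\iint\big[b(S\sigma)\partial_t\zeta+J\cdot\nabla z_h+g_0z_h\big],\qquad z_h=Sf_h,\quad f_h=b'(S\sigma)\zeta .
$$
As $h\to0$, the functions $z_h$ stay uniformly bounded and converge to $f$ in $L^2H^1$. So every term converges to the required limit, except possibly $\iint\nabla\mu\cdot\nabla z_h$. Since $\nabla\mu/\sqrt\theta\in L^2L^2$, it suffices to bound $\sqrt\theta\,\nabla z_h$ in $L^2L^2$. As in density theorems for weighted Sobolev spaces [CF], we use the regularity of the weight.

Choose $\theta_*$ with $\sigma(\theta_*)\ge N+1$. Write $\gamma=\min\{(\theta-\theta_*)_+,n\}$ as $\Gamma(\sigma)$, where $\Gamma$ is Lipschitz, nondecreasing and zero on $(-\infty,N+1]$. Wherever $\gamma f_h\ne0$, we have $\sigma-S\sigma\ge1$ and $\Gamma(S\sigma)=0$. Using $\sigma-S\sigma=-h\Delta S\sigma$ and $\Gamma'\ge0$,
$$
\int\gamma f_h^2\le C\int(\sigma-S\sigma)\big(\Gamma(\sigma)-\Gamma(S\sigma)\big)\le Ch\int\nabla S\sigma\cdot\nabla\gamma\le Ch\|\nabla\sigma\|_2\|\nabla\theta\|_2 .
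$$
Now test $z_h-h\Delta z_h=f_h$ with $\gamma z_h$. Since $z_h(f_h-z_h)\le f_h^2$,
$$
\int\gamma|\nabla z_h|^2\le\frac1h\int\gamma f_h^2-\int z_h\nabla\gamma\cdot\nabla z_h\le C\|\nabla\theta\|_2\big(\|\nabla\sigma\|_2+\|\nabla z_h\|_2\big).
$$
The constant is independent of $h$ and $n$. Letting $n\to\infty$ and integrating in time gives the bound. $\square$

Take a smooth nonincreasing $\chi_0$ with $\chi_0=1$ on $[0,1]$, $\chi_0=0$ on $[2,\infty)$ and $|\chi_0'|\le2$. Define $b$ by $b(y)=y$ for $y\le\sigma(M)$ and $b'(\sigma(\theta))=\chi:=\chi_0(\theta/M)$.

In Step 2, replace the use of (5) with $\zeta=\tilde\theta$ by the sum of two inequalities: (5) with $\zeta=\theta_-$, and Lemma 2 with $\zeta=\tilde\theta-\theta_-$. We have $b(\sigma)\le\sigma$, with equality at time $0$. Hence (10) holds with $\Pi+Z$ in place of $\Pi$, where
$$
Z=(b(\sigma)-\sigma)(\dot{\tilde\theta}+v\cdot\nabla\tilde\theta)-(1-\chi)\big(J\cdot\nabla\tilde\theta+(\tilde\theta-\theta_-)g\big)+(\tilde\theta-\theta_-)J\cdot\nabla\chi .
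$$

At cold points $Z=0$. At hot points $|b(\sigma)-\sigma|\le\sigma$ and $\sigma+\sigma^2\le C\Lambda$, so the first term of $Z$ is at least $-Cke$. Where $\chi_0'(\theta/M)\ne0$ we have $M\le\theta\le2M$, and completing the square gives
$$
J\cdot\nabla\chi=\frac{|\chi_0'|}M\big(K'|\nabla\theta|^2-\nabla\mu\cdot\nabla\theta\big)\ge-\frac{|\nabla\mu|^2}{\kappa}\ge-\frac{M^{1-\beta}}{\kappa_1}\,g .
$$
Since $\beta>1$, we can fix $M$ so large that $\theta_+M^{1-\beta}/\kappa_1\le\theta_-/2$. Then (13) yields, at hot points,
$$
\Pi+Z\ge\tfrac12\theta_-g-C\sqrt{k\theta g}-\chi\sqrt{k\kappa g}-Cke .
$$
As $\chi^2\kappa\le\kappa(2M)$, Young's inequality and Lemma 1(i) give (11) for $\Pi+Z$. Step 4 now completes the proof of the theorem. $\blacksquare$

**Remark.** If $\nabla\tilde\theta\in L^{d+2}L^\infty$, this section can be replaced by a few lines. Young's inequality in (13) leaves only $a\|z\|_2^2$, where $a=C\|\nabla\tilde\theta\|_\infty^2$ and $z=(\theta^{\beta/2}-M^{\beta/2})_+$. Since $\|\nabla z\|_2^2\le CW$ and $\|z\|_1\le CH$, the Gagliardo–Nirenberg inequality gives, for any $\eta>0$,
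$$a\|z\|_2^2\le\eta W+C_\eta(a+a^{1+d/2})H^2 .$$
This is the absorption used in [L, §4.2], where the factor $a^{1+d/2}$ is not tracked. Lemma 2 serves only to reach the stated class $\nabla\tilde\theta\in L^2L^\infty$.
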